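\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Von K\'arm\'an's rotating disk problem]{Uniqueness and multiplicity of solutions in von K\'arm\'an's rotating disk problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system of two ordinary differential equations that governs the steady viscous flow above an infinite rotating disk. When the fluid is at rest at infinity, we prove that there is exactly one solution for which some component of the velocity keeps a constant sign. We also prove that, for every $N\geqslant0$, there is a solution with exactly $N$ cells, that is, layers in which the fluid moves away from the disk. Hence the problem has infinitely many solutions, as computations have suggested since the late 1970s. Solutions with $N$ cells still exist when the fluid rotates slowly at infinity, in either direction. The main tool is a trapping region which carries the no-slip condition on its boundary. Existence follows from a count of the cells, and uniqueness from an ordering of the orbits, written as graphs.
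\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let an incompressible fluid of viscosity $\nu$ fill the half-space $z>0$ above a disk rotating with angular velocity $\Omega>0$. Von K\'arm\'an \cite{K21} observed that the velocity field
\[
u_r=\Omega r f'(x),\qquad u_\theta=\Omega r g(x),\qquad u_z=-\sqrt{2\nu\Omega}\,f(x),\qquad x=z\sqrt{2\Omega/\nu},
\]
is an exact steady solution of the Navier--Stokes equations provided that
\begin{equation}\label{K}
\begin{cases}
f'''+ff''=\frac12\big(f'^2-g^2+s^2\big),\\[1mm]
g''+fg'=f'g,
\end{cases}
\qquad x>0.
\end{equation}
Here $s\Omega$ is the angular velocity of the fluid at infinity. The boundary conditions are
\begin{equation}\label{BC}
f(0)=f'(0)=0,\quad g(0)=1,\qquad f'(+\infty)=0,\quad g(+\infty)=s.
\end{equation}
Von K\'arm\'an's original problem is the case $s=0$.

In that case a solution was computed by Cochran \cite{C34}, and its existence was proved by McLeod \cite{M69}. McLeod also proved existence for $s>0$ \cite{M71} and non-existence for $s=-1$ \cite{M70}. In the classical solution the fluid is drawn towards the disk at every height, and is thrown outwards while turning in the same direction as the disk.

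The question of uniqueness took an unexpected turn with the computations of Zandbergen and Dijkstra \cite{ZD77}. They found that the classical branch folds at $s\approx-0.16054$ and returns to positive values of $s$. Further computations (see Lentini and Keller \cite{LK80} and the survey \cite{ZD87}) point to an infinite sequence of branches crossing $s=0$, each with one more cell than the preceding one. Dijkstra \cite{D80} described the junction between two cells by formal matched asymptotics. For the flow between \emph{two} disks, multi-cell solutions were constructed at large Reynolds number by Kreiss and Parter \cite{KP83}.

Two questions thus arise for $s=0$. Does the problem really have infinitely many solutions? If so, what singles out the classical one? We know of no proof that even a second solution exists, and of no uniqueness theorem. In this paper we answer both questions.

A \emph{cell} of a solution is a maximal interval on which $f<0$, so that the fluid moves away from the disk.

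\begin{theorem}\label{thm_cells}
For every integer $N\geqslant0$ there exists $s_N>0$ such that, if $|s|<s_N$, problem \eqref{K}--\eqref{BC} has a solution with the following properties:
\begin{enumerate}
\item[\rm(i)] $f$ has exactly $2N$ zeros in $(0,+\infty)$, all simple, and these zeros bound $N$ cells;
\item[\rm(ii)] $f$ tends to a positive limit, and $f'$ and $g-s$ tend exponentially to $0$, as $x\to+\infty$.
\end{enumerate}
In particular, there are infinitely many solutions when $s=0$, and the number of solutions tends to infinity as $s\to0$.
\end{theorem}

\begin{theorem}\label{thm_unique}
Let $s=0$. Problem \eqref{K}--\eqref{BC} has exactly one solution for which at least one of the functions $f$, $f'$, $g$ does not change sign. For this solution, all three are positive on $(0,+\infty)$.
\end{theorem}

No rate of decay is assumed in Theorem \ref{thm_unique}. It shows that every solution other than the classical one reverses all three components of the velocity. We make no claim about uniqueness for a given $N\geqslant1$, or about stability.

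Our method has features in common with the work of Brauner, Roussarie, Shang and Zhang \cite{BRSZ} on flames with fractional reaction order. They need an orbit of a planar field which reaches a singular point in finite time. They place this point at a corner of a trapping triangle, and obtain the orbit because two open sets of escaping orbits cannot cover a segment. The speed of the flame is then unique because the orbits, written as graphs, are ordered by the parameter. These arguments are in the tradition of Wa\.zewski's principle and of Duff's rotated vector fields.

Here the singular point is the no-slip condition $f=f'=0$, where the equation for $\sqrt{|f|}$ degenerates. There are two new difficulties. The phase space has dimension five, so the Poincar\'e--Bendixson Theorem is not available. Moreover, the escaping orbits fall into infinitely many classes instead of two.

The plan of the paper is the following. In Section \ref{sec_shoot} we integrate from infinity towards the disk, which leaves a single shooting parameter $\vartheta$. In Section \ref{sec_top} we introduce the trapping region and attach to each orbit an index $n(\vartheta)$, the number of cells it completes before being trapped. Section \ref{sec_tech} contains the estimates showing that a long cell is followed by another long cell, and describes how $n$ depends on $\vartheta$. Theorem \ref{thm_cells} is proved in Section \ref{sec_cells}, by locating the jumps of $n$. Theorem \ref{thm_unique} is proved in Section \ref{sec_unique}. The local construction of the orbits is deferred to Appendix \ref{app}.

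\section{Reduction to a shooting problem}\label{sec_shoot}

\subsection{The differential system}
Set $F=f'$ and $W=F+ig$. System \eqref{K} takes the form
\begin{equation}\label{S}
\dot\varphi=\re W,\qquad \ddot W+\varphi\dot W=\tfrac12\big(W^2+\omega^2\big),
\end{equation}
with $\varphi=f$ and $\omega=s$. We regard \eqref{S} as a polynomial vector field in the variables $(\varphi,W,Z)\in\R\times\C^2$, where $Z=\dot W$. Its solutions are analytic. It is invariant under translations, under the conjugation $W\mapsto\overline W$, under the reflection $(\varphi,W)(t)\mapsto(-\varphi,W)(-t)$, and under the scaling
\begin{equation}\label{scaling}
(\varphi,W,\omega)\mapsto\big(\mu\varphi(\mu t),\,\mu^2W(\mu t),\,\mu^2\omega\big),\qquad\mu>0.
\end{equation}
We shall mostly use the reflected variables $t=-x$, $\varphi=-f$. We denote by $t_+$ the right end of the maximal interval of existence of a solution.

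Let $\omega=0$, and define
\begin{equation}\label{defYEQ}
Y=\dot Z=\tfrac12W^2-\varphi Z,\qquad E=|Z|^2,\qquad Q=\tfrac12F^2-\varphi\dot F=\re Y+\tfrac12g^2 .
\end{equation}
Differentiation gives
\begin{align}
\dot Y+\varphi Y&=igZ,\label{eqY}\\
\ddot E+\varphi\dot E&=2|Y|^2,\label{eqE}\\
\dot Q+\varphi Q&=\tfrac12\varphi g^2.\label{eqQ}
\end{align}
The use of $E$ in swirling flows goes back to McLeod (see \cite{M70}, \cite{MP74}). The function $Q$ measures the concavity of $y=\sqrt{|\varphi|}$: wherever $\varphi\neq0$,
\begin{equation}\label{eqy}
\ddot y=-\frac{Q}{2y^3}.
\end{equation}
Finally, $g$ solves the linear equation
\begin{equation}\label{eqg}
Lg:=\ddot g+\varphi\dot g-Fg=0,
\end{equation}
so its zeros are simple unless $g\equiv0$.

\subsection{The orbits issued from the rest point}
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem_local}
There exist $\omega_0>0$ and a family $\gamma_{\zeta,\omega}$ of solutions of \eqref{S}, continuous in $(\zeta,\omega)\in\C\times[-\omega_0,\omega_0]$, such that $(\varphi,W,Z)\to(-1,i\omega,0)$ exponentially as $t\to-\infty$, locally uniformly in the parameters. For $\omega=0$ the following holds.
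\begin{enumerate}
\item[\rm(i)] The family is real analytic in $\zeta$, and $g\equiv0$ if and only if $\zeta$ is real.
\item[\rm(ii)] As $t\to-\infty$,
\begin{equation}\label{expansion}
W=\zeta e^t-\tfrac14|\zeta|^2e^{2t}+O(e^{3t}),\qquad Z=\zeta e^t-\tfrac12|\zeta|^2e^{2t}+O(e^{3t}).
\end{equation}
\item[\rm(iii)] Every solution such that $\varphi\to-1$ and $|W|+|Z|=O(e^t)$ as $t\to-\infty$ belongs to the family.
\end{enumerate}
\end{lemma}

The symmetries of \eqref{S} give at once:

\begin{proposition}\label{prop_wall}
Assume that $\varphi(t_0)=F(t_0)=0$ and $g(t_0)\neq0$ along $\gamma_{\zeta,\omega}$, and set $\mu=|g(t_0)|^{-1/2}$. Then the pair of functions
\[
x\mapsto-\mu\varphi(t_0-\mu x),\qquad x\mapsto g(t_0-\mu x)/g(t_0)
\]
solves \eqref{K}--\eqref{BC} with $s=\omega/g(t_0)$, and has property {\rm(ii)} of Theorem \ref{thm_cells}.
\end{proposition}

From now on $\omega=0$, except in Subsection \ref{sub_rot} and Appendix \ref{app}. For $\vartheta\in[0,\pi/2]$ we write $\gamma_\vartheta$ for the orbit with $\zeta=e^{i\vartheta}$.

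\section{A topological approach ($\vartheta$ fixed)}\label{sec_top}

\subsection{The trapping region}
Consider the open set
\[
\T=\{\varphi<0,\ Q<0\}\subset\R\times\C^2.
\]

\begin{lemma}\label{lem_trap}
The set $\T$ is positively invariant. Moreover, if a solution satisfies $g\not\equiv0$, $Q(t_0)\leqslant0$, and $\varphi<0$ immediately after $t_0$, then it lies in $\T$ for all $t\in(t_0,t_+)$.
\end{lemma}

\begin{proof}
By \eqref{eqQ}, the function $Q\exp\int\varphi$ is non-increasing as long as $\varphi<0$, and is strictly decreasing if $g\not\equiv0$. In both situations $Q$ is therefore negative up to and including the next zero of $\varphi$. But $Q=F^2/2\geqslant0$ at a zero of $\varphi$. Hence there is no such zero.
\end{proof}

\subsection{Cells and contacts}

\begin{definition}
A \emph{cell} of $\gamma_\vartheta$ is a connected component of $\{t:\varphi(t)>0\}$. A \emph{contact} is a time at which $\varphi=F=0$.
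\end{definition}

\begin{lemma}\label{lem_zeros}
Along $\gamma_\vartheta$ the following holds.
\begin{enumerate}
\item[\rm(i)] $\dot E>0$ at all times.
\item[\rm(ii)] At a contact, $\dot F<0$ and $g\neq0$. After a contact, the orbit lies in $\T$.
\item[\rm(iii)] Every cell begins at a simple zero of $\varphi$. In a cell, $Q>0$ and $\sqrt\varphi$ is concave.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{expansion}, $\dot E=2\re(\overline ZY)=2e^{2t}+O(e^{3t})$ is positive near $-\infty$. It remains positive by \eqref{eqE}.

(ii) At a contact, $Y=-g^2/2$, so that $0<\dot E=-g^2\dot F$. Thus $g\neq0$, and $\varphi$ has a non-degenerate maximum equal to $0$. Since $Q=0$ there, Lemma \ref{lem_trap} applies.

(iii) We have $\varphi<0$ near $-\infty$, and by (ii) a contact does not border a cell. So a cell begins at a simple zero, where $Q=F^2/2>0$. The rest follows from \eqref{eqQ} and \eqref{eqy}.
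\end{proof}

Thus all zeros of $\varphi$ are simple, except possibly for a last one, which is a contact. By Proposition \ref{prop_wall}, each contact yields a solution of von K\'arm\'an's problem.

\subsection{Orbits which are not trapped}

\begin{lemma}\label{lem_global}
Assume that $\varphi\neq0$ and $Q\geqslant0$ on $[t_1,t_+)$. Then $t_+=+\infty$, the function $\dot y$ is non-negative and bounded on $[t_1,+\infty)$, and
\begin{equation}\label{integral}
\int_{t_1}^{+\infty}\frac{Q+g^2}{y^3}\,dt<+\infty .
\end{equation}
\end{lemma}

\begin{proof}
The function $y$ is positive and concave. Suppose that $t_+<+\infty$. Then $\varphi$ is bounded and monotone near $t_+$, so $F$ is integrable there. With $h=\dot g+\varphi g$, equation \eqref{eqg} becomes the linear system $\dot g=h-\varphi g$, $\dot h=2Fg$, whose coefficients are integrable. Hence $g$ and $\dot g$ are bounded. Then $Q$ is bounded by \eqref{eqQ}, and so is $\ddot F=Q-g^2/2$. The whole solution is bounded, which contradicts maximality.

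Thus $t_+=+\infty$, and $\dot y$ is non-negative and non-increasing. By \eqref{eqy}, $Q/y^3$ is integrable. Write $\varphi=\pm y^2$. Equation \eqref{eqQ} gives
\[
\frac{g^2}{2y^3}=\frac Q{y^3}\pm\frac{\dot Q}{y^5}=\frac Q{y^3}\Big(1\pm\frac{5\dot y}{y^3}\Big)\pm\frac d{dt}\frac Q{y^5}.
\]
The first term on the right is integrable, and $Q/y^5$ tends to $0$ along a sequence of times tending to $+\infty$. This proves \eqref{integral}.
\end{proof}

The next result takes the place of the Poincar\'e--Bendixson Theorem.

\begin{proposition}\label{prop_alt}
If $\gamma_\vartheta$ never enters $\T$, then either it has infinitely many cells, or it has a cell of the form $(t_1,+\infty)$.
\end{proposition}

\begin{proof}
If $\varphi$ has infinitely many zeros, they are all simple and there are infinitely many cells. Otherwise $\varphi$ has a constant sign near $t_+$. If this sign is positive, the last cell is unbounded by Lemmas \ref{lem_zeros} and \ref{lem_global}.

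Suppose that $\varphi<0$ on $[t_1,t_+)$. Since the orbit avoids $\T$, we have $Q\geqslant0$ there, and Lemma \ref{lem_global} applies. As $y=O(t)$, \eqref{integral} yields
\begin{equation}\label{poly}
\int_{t_1}^t(Q+g^2)\,d\tau=O(t^3).
\end{equation}
Since $\ddot F=Q-g^2/2$, it follows that $\dot F=O(t^3)$. On the other hand $\varphi\leqslant\varphi(t_1)<0$, so $E$ grows at least exponentially, by \eqref{eqE} and Lemma \ref{lem_zeros}(i). Then $\dot g^2=E-\dot F^2$ grows at least exponentially, and so does $|g|$. This contradicts \eqref{poly}.
\end{proof}

\begin{definition}
If $\gamma_\vartheta$ enters $\T$, its \emph{index} $n(\vartheta)$ is the number of its cells; these are finitely many, and all bounded. Otherwise we set $n(\vartheta)=\infty$.
\end{definition}

\begin{lemma}\label{lem_ends}
We have $n(0)=\infty$ and $n(\pi/2)=0$. Neither $\gamma_0$ nor $\gamma_{\pi/2}$ has a contact.
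\end{lemma}

\begin{proof}
For $\vartheta=0$ we have $g\equiv0$ and $Q=e^t+O(e^{2t})$. By \eqref{eqQ}, $Q$ stays positive, so the orbit has no contact and avoids $\T$. For $\vartheta=\pi/2$, \eqref{expansion} gives $Q=-\frac12e^{2t}+O(e^{3t})$, so the whole orbit lies in $\T$.
\end{proof}

\section{Some technical lemmata}\label{sec_tech}

System \eqref{S} has the exact solution
\begin{equation}\label{parabola}
\varphi=t^2/2,\qquad W=t,\qquad Z=1,
\end{equation}
for which $g=Y=0$. In the formal picture of \cite{D80}, long cells are almost inviscid and are joined through layers close to \eqref{parabola}. We justify the part of this picture that we need. For $\delta>0$, consider the open set
\[
\PP_\delta=\big\{\varphi>100\,|Z|^{1/3},\quad |g|<\delta\,|Z|^{1/3}\varphi,\quad |Y|<\delta\,|Z|^{4/3}\big\}.
\]
It is invariant under the scaling \eqref{scaling}.

\subsection{Unbounded cells}

\begin{lemma}\label{lem_unbounded}
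If $\gamma_\vartheta$ has a cell $(t_1,+\infty)$, then it visits $\PP_\delta$ for every $\delta>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_global}, $F\geqslant0$ in the cell. Hence the operator $L$ of \eqref{eqg} has the following property there: if $Lw\geqslant0$, and $w$ and $\dot w$ are positive at some time, then they remain positive.

{\it Step 1. We have $g\dot g\leqslant0$ in the cell.} Otherwise, after a conjugation, $g$ and $\dot g$ are positive from some time on. Then \eqref{integral} forces $y\to+\infty$. The function $\psi=y^{3/2}$ satisfies
\[
L\psi=\tfrac32y^{1/2}\ddot y+\dot y\big(\tfrac34y^{-1/2}\dot y-\tfrac12y^{5/2}\big)\leqslant0
\]
for large $t$, because $\ddot y\leqslant0$ and $\dot y$ is non-negative and bounded. Applying the above property to $w=g-\varepsilon\psi$, with $\varepsilon>0$ small, we get $g^2\geqslant\varepsilon^2y^3$ for large $t$. This contradicts \eqref{integral}.

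{\it Step 2. The function $Y$ is integrable near $+\infty$.} By Step 1, $g$ is bounded and $g\dot g$ is integrable. The real part of \eqref{eqY} reads
\[
\frac d{dt}\re Y+\varphi\re Y=-g\dot g,
\]
and $\varphi$ is positive and non-decreasing. So $\re Y$ is integrable. If $g\not\equiv0$, Step 1 shows that $g$ has no zero in the cell; say $g>0$. Then $\dot g\leqslant0$ and $\ddot g=Fg-\varphi\dot g\geqslant0$. Therefore $\dot g\to0$ and $\im Y=\ddot g$ is integrable.

{\it Step 3.} It follows that $Z$ tends to a real limit $\ell$. We have $\ell\neq0$ because $E$ increases, and $\ell>0$ because $\varphi>0$. Hence $\varphi\to+\infty$ and $g/\varphi\to0$, while $Y\to0$ along a sequence of times.
\end{proof}

\subsection{Estimates in a long cell}

\begin{lemma}\label{lem_long}
Let $0<\delta\leqslant1/50$. Consider a solution such that $|Z(0)|=1$, whose state at $t=0$ lies in $\PP_\delta$. Assume that $\varphi\geqslant100$ and $Q>0$ on $[0,t_*]$. Then, on this interval,
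\begin{equation}\label{long}
|g|\leqslant2\delta\varphi,\qquad|Y|\leqslant4\delta,\qquad|E-1|\leqslant13\delta .
\end{equation}
\end{lemma}

\begin{proof}
Set $\kappa=g/\varphi$. Let $I$ be the largest subinterval of $[0,t_*]$ containing $0$ on which
\begin{equation}\label{boot}
|\kappa|\leqslant2\delta,\qquad \tfrac12\leqslant|Z|\leqslant2 .
\end{equation}
We prove \eqref{long} on $I$, together with strict inequalities in \eqref{boot}. This implies $I=[0,t_*]$.

By \eqref{eqY}, $\frac d{dt}|Y|\leqslant\varphi\,(|\kappa||Z|-|Y|)$ wherever $Y\neq0$. Hence $|Y|\leqslant4\delta\leqslant1$ on $I$. Since $W^2=2(\varphi Z+Y)$, we get
\begin{equation}\label{W2}
\varphi/2\leqslant|W|^2\leqslant5\varphi .
\end{equation}

The main point is a bound which does not depend on the length of $I$:
\begin{equation}\label{time}
\int_I\frac{dt}\varphi\leqslant\frac{12}5 .
\end{equation}
Recall that $y\geqslant10$ and that $\dot y$ decreases. Where $|\dot y|\leqslant1/4$, we have $F^2=4\varphi\dot y^2\leqslant\varphi/4$, hence $g^2\geqslant\varphi/4$ by \eqref{W2}. There, $Q\geqslant\varphi/8-1\geqslant\varphi/16$, and \eqref{eqy} gives $\ddot y\leqslant-1/(32y)$. On this part of $I$ we thus have $\int dt/y\leqslant16$, so that $\int dt/\varphi\leqslant8/5$. The rest of $I$ consists of at most two intervals on which $|\dot y|\geqslant1/4$. Each of them contributes at most $4\int_{10}^\infty y^{-2}dy=2/5$. This proves \eqref{time}.

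Now $\dot\kappa=-\im Y/\varphi^2$, so that
\[
|\kappa|\leqslant\delta+\frac{4\delta}{100}\cdot\frac{12}5<2\delta .
\]
Finally, by \eqref{eqE},
\[
\frac d{dt}\Big(E+\frac{\dot E}\varphi\Big)=\frac{2|Y|^2}\varphi-\frac{\dot EF}{\varphi^2}.
\]
Here $|\dot E|\leqslant2|Z||Y|\leqslant16\delta$ and $|F|\leqslant\sqrt{5\varphi}\leqslant\varphi/4$. The right-hand side is therefore at most $5\delta/\varphi$ in absolute value. By \eqref{time},
\[
|E-1|\leqslant12\delta+2\cdot\frac{16\delta}{100}\leqslant13\delta ,
\]
and in particular $1/2<|Z|<2$.
\end{proof}

\subsection{Passage to the next cell}

\begin{lemma}\label{lem_pass}
For every $\delta'>0$ there exists $\delta>0$ with the following property. If an orbit $\gamma_\vartheta$ visits $\PP_\delta$ in a bounded cell, then it visits $\PP_{\delta'}$ in a later cell.
\end{lemma}

\begin{proof}
Let $\delta\leqslant1/50$. Translate and rescale the orbit so that the visit takes place at $t=0$, with $|Z(0)|=1$. A bounded cell ends at a zero of $\varphi$, by Lemma \ref{lem_global}. So there is a first time $t_*>0$ at which $\varphi=100$, and $F(t_*)\leqslant0$. By Lemma \ref{lem_long}, at this time
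\[
g=O(\delta),\qquad Y=O(\delta),\qquad|Z|=1+O(\delta),
\]
with absolute constants. The relation $W^2=200Z+2Y$ gives first $|W|^2=200+O(\delta)$, then $W=-\sqrt{200}+O(\delta)$, and finally $Z=1+O(\delta)$.

Thus the state at time $t_*$ is within $O(\delta)$ of the state of \eqref{parabola} at time $-\sqrt{200}$. If $\delta$ is small, the orbit follows \eqref{parabola} as closely as we wish while the time in \eqref{parabola} runs through $[-\sqrt{200},20]$. At the end of this interval it lies in $\PP_{\delta'}$, because this open set contains the state of \eqref{parabola} at time $20$.

We have $\varphi\geqslant100$ at both ends of the interval, and $\varphi<1$ at some point in between. Since $\sqrt\varphi$ is concave in each cell, the two ends lie in different cells.
\end{proof}

\subsection{Dependence of the index on $\vartheta$}

\begin{proposition}\label{prop_index}
Let $\vartheta_*\in[0,\pi/2]$.
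\begin{enumerate}
\item[\rm(i)] If $n(\vartheta_*)=\infty$, then $n(\vartheta)\to\infty$ as $\vartheta\to\vartheta_*$.
\item[\rm(ii)] If $n(\vartheta_*)<\infty$ and $\gamma_{\vartheta_*}$ has no contact, then all nearby orbits have the same index and no contact.
\item[\rm(iii)] If $\gamma_{\vartheta_*}$ has a contact at time $t_0$, let $m(\vartheta)$ be the local maximum of $\varphi$ near $t_0$ along $\gamma_\vartheta$. For $\vartheta$ near $\vartheta_*$, the function $m$ is analytic, $\gamma_\vartheta$ has a contact if and only if $m(\vartheta)=0$, and
\[
n(\vartheta)=\begin{cases}n(\vartheta_*)&\text{if }m(\vartheta)\leqslant0,\\ n(\vartheta_*)+1&\text{if }m(\vartheta)>0.\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix an integer $N$ and apply Proposition \ref{prop_alt}. If $\gamma_{\vartheta_*}$ has infinitely many cells, its first $2N$ zeros are simple and persist for nearby $\vartheta$. Hence $n(\vartheta)\geqslant N$.

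Suppose instead that $\gamma_{\vartheta_*}$ has an unbounded cell. Applying Lemma \ref{lem_pass} $N$ times, we find $\delta>0$ such that every orbit visiting $\PP_\delta$ has either an unbounded cell or at least $N$ cells. In both cases its index is at least $N$. By Lemma \ref{lem_unbounded}, $\gamma_{\vartheta_*}$ visits the open set $\PP_\delta$, and so do the nearby orbits.

(ii) and (iii). Choose $t_a$ such that $\varphi<0$ on $(-\infty,t_a]$ for all $\vartheta$, and $t_b$ such that $\gamma_{\vartheta_*}(t_b)\in\T$. Nearby orbits are also in $\T$ at time $t_b$, so all the zeros of $\varphi$ lie in $(t_a,t_b)$. On $[t_a,t_b]$, the function $\varphi$ depends continuously on $\vartheta$ in the $C^2$ norm. The simple zeros persist, and new zeros can appear only near a contact. This proves (ii).

Near a contact, $\varphi$ is strictly concave by Lemma \ref{lem_zeros}(ii). It has there no zero, one double zero, or two simple zeros, according to the sign of $m$. The analyticity of $m$ follows from the Implicit Function Theorem applied to $F=0$.
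\end{proof}

\section{Proof of Theorem \ref{thm_cells}}\label{sec_cells}

\subsection{Fluid at rest at infinity}
Fix $N\geqslant0$, and set
\[
\mathcal A_N=\{\vartheta\in[0,\pi/2]:\ n(\vartheta)\leqslant N\text{ and }\gamma_\vartheta\text{ has no contact}\},\qquad\vartheta_N=\inf\mathcal A_N .
\]

\begin{lemma}\label{lem_jump}
The orbit $\gamma_{\vartheta_N}$ has exactly $N$ cells, followed by a contact. The function $m$ of Proposition \ref{prop_index}(iii) is positive immediately to the left of $\vartheta_N$, and negative immediately to the right.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_ends} and Proposition \ref{prop_index}, the set $\mathcal A_N$ is open in $[0,\pi/2]$, contains $\pi/2$, and avoids a neighborhood of $0$. So $\vartheta_N>0$, the point $\vartheta_N$ does not belong to $\mathcal A_N$, and it is a limit from the right of points of $\mathcal A_N$.

By Proposition \ref{prop_index}(i), $n(\vartheta_N)$ is finite. If $\gamma_{\vartheta_N}$ had no contact, part (ii) would give $\vartheta_N\in\mathcal A_N$. Hence there is a contact, and part (iii) applies.

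Considering the nearby points of $\mathcal A_N$, we see that $n(\vartheta_N)\leqslant N$ and $m\not\equiv0$. By analyticity, $m$ does not vanish in a punctured neighborhood of $\vartheta_N$. The orbits immediately to the left have no contact and do not belong to $\mathcal A_N$, so their index is at least $N+1$. This forces $n(\vartheta_N)=N$, and $m>0$ on the left. On the right, $m$ has a constant sign and there are points of index at most $N$. Hence $m<0$ on the right.
\end{proof}

Let $t_0$ be the contact of $\gamma_{\vartheta_N}$. We have $g(t_0)\neq0$, and $\varphi$ has exactly $2N$ zeros before $t_0$, all simple. Proposition \ref{prop_wall} then gives Theorem \ref{thm_cells} for $s=0$.

\subsection{Slow rotation at infinity}\label{sub_rot}
Consider the orbits $\gamma_{e^{i\vartheta},\omega}$ for $(\vartheta,\omega)$ in a small neighborhood of $(\vartheta_N,0)$. Since $\dot F(t_0)<0$, the function $\varphi$ has a unique critical point near $t_0$, which depends continuously on $(\vartheta,\omega)$. Let $m(\vartheta,\omega)$ and $G(\vartheta,\omega)$ be the values of $\varphi$ and $g$ at this point. If the neighborhood is small enough, then $G\neq0$. Moreover, whenever $m=0$, the critical point is preceded by exactly $2N$ zeros of $\varphi$, all simple.

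By Lemma \ref{lem_jump}, we can choose a rectangle $[\vartheta_N-\varepsilon,\vartheta_N+\varepsilon]\times[-\omega_1,\omega_1]$ in this neighborhood such that $m>0$ on its left side and $m<0$ on its right side. Set $s_N=\omega_1/\max|G|$. For $|s|<s_N$, the function $\omega-sG(\vartheta,\omega)$ is negative on the lower side of the rectangle and positive on the upper side. By the Poincar\'e--Miranda Theorem, the two continuous functions $m$ and $\omega-sG$ have a common zero. Proposition \ref{prop_wall}, applied to the corresponding orbit, completes the proof of Theorem \ref{thm_cells}. \qed

\section{Proof of Theorem \ref{thm_unique}}\label{sec_unique}

Existence is the case $N=0$ of Theorem \ref{thm_cells}, and is due to McLeod \cite{M69}. Throughout this section, $(f,g)$ is a solution of \eqref{K}--\eqref{BC} with $s=0$. Both $(f,W)$, as a function of $x$, and its reflection, as a function of $t=-x$, solve \eqref{S}. The function $Q$ is the same for both. Note that $f$ is analytic, and is not constant since otherwise $g\equiv0$. We write
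\[
e_f(x)=\exp\int_0^xf .
\]

\subsection{Decay at infinity}

\begin{lemma}\label{lem_decay}
Assume that $f>0$ on $[x_1,+\infty)$. Then $F>0$ and $g\neq0$ on this half-line, $f$ tends to a limit $c\in(0,+\infty)$, and $|W|+|W'|=O(e^{-cx})$.
\end{lemma}

\begin{proof}
The reflected solution reaches $\varphi=0$ at $t=0$, so it never lies in $\T$. Hence $Q\geqslant0$ wherever $f>0$. Thus $\sqrt f$ is positive and concave on $[x_1,+\infty)$, and therefore non-decreasing. If $F$ vanished at a point, $f$ would be constant from that point on. So $F>0$.

Next, $(e_fg')'=e_fFg$. If $gg'$ were positive at some point, $|g|$ would increase from there on, whereas $g\to0$. So $gg'\leqslant0$. As the zeros of $g$ are simple, there are none.

The function $\rho=|W|$ is positive and satisfies
\[
\rho\,(\rho''+f\rho')=|W'|^2-\rho'^2+\tfrac12F\rho^2\geqslant0 .
\]
Thus $e_f\rho'$ is non-decreasing, and it is negative because $\rho\to0$. Hence $\rho'=O(1/e_f)$. Since $f\geqslant f(x_1)>0$, integration gives $\rho=O(1/e_f)$. In particular $f$ converges exponentially to a limit $c>0$, so that $e_f$ is comparable to $e^{cx}$. Finally, $(e_fW')'=\frac12e_fW^2$ is integrable, which gives the bound on $W'$.
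\end{proof}

\subsection{Signs of the velocity components}

\begin{lemma}\label{lem_signs}
If one of the functions $f$, $F$, $g$ does not change sign, then all three are positive on $(0,+\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_decay} and the condition $g(0)=1$, it suffices to show that $f>0$ on $(0,+\infty)$. If $F$ has a constant sign, then so has $f$. There remain three cases.

(i) Suppose that $f\leqslant0$. Since $Q(0)=0$, Lemma \ref{lem_trap}, applied in the variable $x$, gives $f<0$ and $Q<0$ for $x>0$. Then $\sqrt{-f}$ is convex and vanishes at $0$, so $f(x)\leqslant f(1)x^2$ for $x\geqslant1$. This contradicts $f'\to0$.

(ii) Suppose that $f\geqslant0$ and that $f(x_1)=0$ for some $x_1>0$. This zero is multiple, so $Q(x_1)=0$. By Lemma \ref{lem_trap}, the reflected solution lies in $\T$ for $t>-x_1$. This contradicts $f(0)=0$. Hence $f>0$ on $(0,+\infty)$.

(iii) Suppose that $g\geqslant0$, and hence $g>0$. Write $W=\rho e^{i\alpha}$, with $0<\alpha<\pi$ and $\alpha(0)=\pi/2$. The function $J=\im(\overline WW')=\rho^2\alpha'$ satisfies
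\begin{equation}\label{eqJ}
(e_fJ)'=\tfrac12e_f\rho^2g>0 .
\end{equation}
If $J<0$ everywhere, then $\alpha<\pi/2$ for $x>0$, so that $F>0$ and $f>0$, as required.

Otherwise $e_fJ$ is positive and increasing for large $x$. Then $\alpha$ increases, so $F$, and hence $f$, has a strict constant sign for large $x$. If $f>0$ for large $x$, Lemma \ref{lem_decay} gives $e_fJ\to0$, a contradiction. If $f<0$ for large $x$, then $e_f$ decreases and $J$ is bounded below by a positive constant. In that case $\alpha'=J/\rho^2\to+\infty$, which contradicts $\alpha<\pi$.
\end{proof}

\subsection{Ordering of the orbits}
Let $(f,g)$ be as in Lemma \ref{lem_signs}. Reflect it, and rescale it by \eqref{scaling} with $\mu=1/c$. By Lemmas \ref{lem_decay} and \ref{lem_local}(iii), we obtain an orbit $\gamma_{\zeta,0}$. Since $F$ and $g$ are positive, \eqref{expansion} and Lemma \ref{lem_local}(i) show that $\re\zeta>0$ and $\im\zeta>0$. After a translation in time,
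\[
\zeta=1+ik,\qquad k>0 .
\]
Along this orbit, $\varphi$ increases from $-1$ to $0$ with $F>0$ and $g>0$, and $F$ vanishes when $\varphi=0$. The number $k$ determines the solution, since the scaling factor is then fixed by the condition $g(0)=1$. It remains to prove:

\begin{lemma}\label{lem_order}
At most one value of $k>0$ has these properties.
\end{lemma}

\begin{proof}
We write the orbit as a graph over $\sigma=\varphi+1\in(0,1)$, and primes now denote $d/d\sigma$. Set
\[
H=\dot F+\varphi F,\qquad S=\int_0^\sigma g\,d\sigma,\qquad u=g/S>0 .
\]
By \eqref{S}, $\dot H=\frac12(3F^2-g^2)$ and $\dot g+\varphi g=2S$. Therefore
\begin{equation}\label{graph}
\begin{cases}
F'=1-\sigma+\dfrac HF,& H'=\dfrac{3F}2-\dfrac{u^2S^2}{2F},\\[3mm]
u'=\dfrac{2+(1-\sigma)u}F-u^2,\quad& S'=uS .
\end{cases}
\end{equation}
From \eqref{expansion} we get $\sigma=e^t-\frac18(1+k^2)e^{2t}+O(e^{3t})$. Hence, as $\sigma\to0$,
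\begin{align*}
F&=\sigma-\frac{1+k^2}8\sigma^2+O(\sigma^3),& H&=\frac{3-k^2}4\sigma^2+O(\sigma^3),\\
u&=\frac2\sigma+\frac{1+k^2}{12}+O(\sigma),& S&=\frac k2\sigma^2+O(\sigma^3).
\end{align*}

Suppose that two values $k<\tilde k$ have the stated properties, and mark the second orbit with tildes. For small $\sigma>0$,
\begin{equation}\label{order}
F>\tilde F,\qquad H>\tilde H,\qquad u<\tilde u,\qquad S<\tilde S .
\end{equation}
We claim that \eqref{order} holds on $(0,1)$. Otherwise, let $\sigma_1\in(0,1)$ be the first point at which it fails. By \eqref{graph}, $\tilde S/S$ and $H-\tilde H$ increase on $(0,\sigma_1)$. So the second and fourth inequalities still hold at $\sigma_1$. If $F=\tilde F$ at $\sigma_1$, then at this point
\[
(F-\tilde F)'=(H-\tilde H)/F>0,
\]
which is impossible. Hence $F>\tilde F$ and $u=\tilde u$ at $\sigma_1$. But then
\[
(\tilde u-u)'=\big(2+(1-\sigma_1)u\big)\Big(\frac1{\tilde F}-\frac1F\Big)>0,
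\]
which is also impossible. The claim is proved.

It follows that, on $(0,1)$,
\[
\tfrac12\big(F^2-\tilde F^2\big)'=(1-\sigma)(F-\tilde F)+H-\tilde H>0 .
\]
Thus $F^2-\tilde F^2$ is positive and increasing, and $F$ and $\tilde F$ cannot both vanish at $\sigma=1$.
\end{proof}

This completes the proof of Theorem \ref{thm_unique}. \qed

\appendix
\section{Proof of Lemma \ref{lem_local}}\label{app}

Write $W=i\omega+V$ and $\varphi=-1+\int_{-\infty}^t\re V$. System \eqref{S} becomes
\[
\ddot V-\dot V-i\omega V=\mathcal N[V]:=\tfrac12V^2-\dot V\int_{-\infty}^t\re V .
\]
Let $\lambda_\pm$ be the roots of $\lambda^2-\lambda=i\omega$. Choose $\omega_0$ such that $|\lambda_+-1|\leqslant1/8$ and $|\lambda_-|\leqslant1/8$ for $|\omega|\leqslant\omega_0$. We solve
\begin{equation}\label{fixed}
V(t)=\zeta e^{\lambda_+t}+\int_{-\infty}^t\frac{e^{\lambda_+(t-\tau)}-e^{\lambda_-(t-\tau)}}{\lambda_+-\lambda_-}\,\mathcal N[V](\tau)\,d\tau
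\end{equation}
in the real Banach space of $C^1$ functions on $(-\infty,t_a]$ with finite norm
\[
\|V\|=\sup_{t\leqslant t_a}e^{-3t/4}\big(|V|+|\dot V|\big).
\]
For bounded $\zeta$, the first term in \eqref{fixed} has norm $O(e^{t_a/8})$. Since $|\mathcal N[V](\tau)|\leqslant C\|V\|^2e^{3\tau/2}$, the second term is a quadratic map of norm $O(e^{3t_a/4})$. If $t_a$ is sufficiently negative, the right-hand side of \eqref{fixed} is therefore a contraction of the unit ball. It is continuous in $\omega$ and polynomial in $(V,\zeta)$. Hence its fixed point is continuous in $(\zeta,\omega)$ and real analytic in $\zeta$. We extend this fixed point by the flow of \eqref{S}.

Now let $\omega=0$, so that $\lambda_+=1$ and $\lambda_-=0$. Equation \eqref{fixed} gives first $|V|+|\dot V|=O(e^t)$, and then $V=\zeta e^t+O(e^{2t})$, with the same expansion for $\dot V$. Consequently,
\[
\mathcal N[V]=\big(\tfrac12\zeta^2-\zeta\re\zeta\big)e^{2t}+O(e^{3t})=-\tfrac12|\zeta|^2e^{2t}+O(e^{3t}).
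\]
Inserting this into \eqref{fixed} and into its derivative yields \eqref{expansion}. If $\zeta$ is real, the fixed point is real. If not, $g\not\equiv0$ by \eqref{expansion}.

Finally, a solution as in (iii) satisfies \eqref{fixed} for some $\zeta$, by variation of constants. It lies in the unit ball once $t_a$ is sufficiently negative, so it coincides with $\gamma_{\zeta,0}$. \qed

\begin{thebibliography}{99}

\bibitem{BRSZ} C.-M. Brauner, R. Roussarie, P. Shang and L. Zhang, \emph{Existence of a traveling wave solution in a free interface problem with fractional order kinetics}, arXiv:2010.15685 (2020).

\bibitem{C34} W. G. Cochran, \emph{The flow due to a rotating disc}, Proc. Cambridge Philos. Soc. 30 (1934), 365--375.

\bibitem{D80} D. Dijkstra, \emph{On the relation between adjacent inviscid cell type solutions to the rotating-disk equations}, J. Engrg. Math. 14 (1980), 133--154.

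\bibitem{K21} Th. von K\'arm\'an, \emph{\"Uber laminare und turbulente Reibung}, Z. Angew. Math. Mech. 1 (1921), 233--252.

\bibitem{KP83} H.-O. Kreiss and S. V. Parter, \emph{On the swirling flow between rotating coaxial disks: existence and nonuniqueness}, Comm. Pure Appl. Math. 36 (1983), 55--84.

\bibitem{LK80} M. Lentini and H. B. Keller, \emph{The von Karman swirling flows}, SIAM J. Appl. Math. 38 (1980), 52--64.

\bibitem{M69} J. B. McLeod, \emph{Von K\'arm\'an's swirling flow problem}, Arch. Rational Mech. Anal. 33 (1969), 91--102.

\bibitem{M70} J. B. McLeod, \emph{A note on rotationally symmetric flow above an infinite rotating disc}, Mathematika 17 (1970), 243--249.

\bibitem{M71} J. B. McLeod, \emph{The existence of axially symmetric flow above a rotating disk}, Proc. Roy. Soc. London Ser. A 324 (1971), 391--414.

\bibitem{MP74} J. B. McLeod and S. V. Parter, \emph{On the flow between two counter-rotating infinite plane disks}, Arch. Rational Mech. Anal. 54 (1974), 301--327.

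\bibitem{ZD77} P. J. Zandbergen and D. Dijkstra, \emph{Non-unique solutions of the Navier--Stokes equations for the Karman swirling flow}, J. Engrg. Math. 11 (1977), 167--188.

\bibitem{ZD87} P. J. Zandbergen and D. Dijkstra, \emph{Von K\'arm\'an swirling flows}, Annu. Rev. Fluid Mech. 19 (1987), 465--491.

\end{thebibliography}
\end{document}
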